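\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{cond}{Condition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cm}{C_{\min}}

\title{Sharp sparsity thresholds for empirical Bayes selection and inference in high-dimensional generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a canonical generalized linear model with $n$ observations and $p\ge n$ covariates, of which $s$ are active. We determine how large $s$ can be for the empirical Bayes posterior of Tang and Martin to find the active set, when $s\log p=o(n)$ and the signals have the smallest detectable order, $\{(\log p)/n\}^{1/2}$. For regular fixed designs, selection is consistent if $s^2=o(n\log p)$. This threshold is sharp for every non-Gaussian family considered, so the guarantee known for linear models does not extend to generalized linear models. For logistic regression with a Gaussian design, in contrast, selection is consistent in the whole range $s\log p=o(n)$. We also prove a Bernstein--von Mises theorem under $s^2=o(n)$ and show that this condition cannot be weakened. The best previous Bayesian results required $s^2\log p=o(n)$.
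\end{abstract}

\section{Introduction}
\label{S:intro}

Suppose that a regression model has $n$ observations, $p$ covariates and $s$ non-zero coefficients. In the normal linear model with a well-conditioned design, a suitable posterior identifies the active covariates when $s\log p$ is small compared to $n$ and the squared non-zero coefficients exceed a multiple of $(\log p)/n$; see \citet{ywj} and \citet{mmw}. It is natural to ask whether these two requirements also suffice in a generalized linear model (GLM).

The existing answers cover much smaller values of $s$. \citet{tm} introduced an empirical Bayes posterior for GLMs, in which the prior for each candidate model is centered at that model's maximum likelihood estimator (MLE). Their selection theorem needs squared signals of order $s(\log p)/n$, and their Bernstein--von Mises theorem needs, in addition, $s^3\log p=o(n)$. For the same construction, \citet{lcm} reduced the squared signal to order $(\log p)/n$ under $s^3\log p=o(n)$. The closest work is that of \citet{lilu}. They use a data-independent prior and obtain both selection consistency and posterior normality at this signal strength, under conditions that include $s^2\log p=o(n)$. When the active set is known, \citet{kat1,kat2} identified $s^2\ll n$ as the range in which the Laplace approximation is accurate.

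We locate the actual thresholds for the posterior of \citet{tm}. With $s\log p=o(n)$ and signals of the optimal order, we prove the following.
\begin{enumerate}
\item For regular fixed designs, selection is consistent when $s^2=o(n\log p)$ (Theorem~\ref{thm:fixed}).
\item For each non-Gaussian family, there are regular designs with $s^2\asymp n\log p$ on which the posterior probability of the true model tends to zero (Theorem~\ref{thm:fail}). The question above therefore has a negative answer for this posterior.
\item For logistic regression with a Gaussian design, the answer is positive: $s\log p=o(n)$ suffices (Theorem~\ref{thm:gauss}).
\item The Bernstein--von Mises theorem holds when $s^2=o(n)$, and it can fail otherwise (Theorem~\ref{thm:bvm}).
\end{enumerate}

The proofs expand every likelihood about the MLE of the true model. Errors are then proportional to the number of variables added or deleted, and no theory for misspecified MLEs is needed. Marginal likelihoods are controlled by a logarithmic Sobolev inequality, a device used for Laplace approximations by \citet{dehaene} and \citet{kat1}. For Theorem~\ref{thm:gauss} we apply it to compare two non-Gaussian posteriors with each other, so that neither marginal likelihood has to be approximated accurately.

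Section~\ref{S:background} describes the model and the posterior, Section~\ref{S:theory} states the results, and Section~\ref{S:discuss} lists what remains open. All proofs are in the Appendix.

\section{Setup and background}
\label{S:background}

\subsection{Problem setup}

The responses $y_1,\dots,y_n$ are independent, with densities $\exp\{y_i\eta_i-b(\eta_i)\}$ relative to a base measure. Here $\eta=X\theta$, and $X$ is an $n\times p$ matrix with rows $x_i^\top$. We assume that $b$ is finite on $\RR$ and that
\begin{equation}\label{eq:family}
b''>0,\qquad |b'''|\le b'',\qquad |b''''|\le b''.
\end{equation}
This is a form of the self-concordance property of \citet{bach}, and it holds for normal, logistic and Poisson regression. Write $L_n$ for the likelihood and $\ell_n=\log L_n$.

The true coefficient vector is $\theta^\star$. Its support, or \emph{configuration}, is $S^\star$, and $s=|S^\star|$. Put
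\[
\eta^\star=X\theta^\star,\qquad w_i=b''(\eta_i^\star),\qquad W=\mathrm{diag}(w_i),\qquad \|u\|_W^2=\sum_i w_iu_i^2 .
\]
For a configuration $S$, let $\hat\theta_S$ be the MLE, let $\eta^S=X_S\hat\theta_S$, and let $J_S=X_S^\top\mathrm{diag}\{b''(\eta^S)\}X_S$ be the observed information. Scalar functions act on vectors entrywise, and coefficient vectors are padded with zeros when necessary.

\subsection{Empirical prior and posterior}

Given a maximal size $s_n$, the prior of \citet{tm} is
\[
\pi_n(S)\propto \binom{p}{|S|}^{-1}p^{-\beta|S|}\quad(|S|\le s_n),
\qquad (\theta_S\mid S)\sim\Pi_{n,S}=\nm(\hat\theta_S,\gamma J_S^{-1}),
\]
with $\theta_{S^c}=0$. If $\hat\theta_S$ does not exist, then $\Pi_{n,S}$ may be any probability distribution on $\RR^S$. The posterior $\Pi^n$ is proportional to $L_n^\alpha$ times this prior. Its marginal for the configuration is
\[
\pi^n(S)\propto\pi_n(S)\,m_n(S),\qquad m_n(S)=\int L_n(\theta_S)^\alpha\,\Pi_{n,S}(d\theta_S).
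\]
For computation, \citet{tm} use the Laplace surrogate
\[
\tilde\pi^n(S)\propto\pi_n(S)\,(1+\alpha\gamma)^{-|S|/2}\sup_{\theta_S}L_n(\theta_S)^\alpha .
\]
Our selection results cover both $\pi^n$ and $\tilde\pi^n$.

\section{Asymptotic properties}
\label{S:theory}

\subsection{Setup and conditions}

Limits are taken as $n\to\infty$, and ``with high probability'' means with probability tending to one. Call $v\in\RR^p$ \emph{admissible} if it has at most $s_n$ non-zero entries outside $S^\star$, and define
\[
\U(A)=\{Xv: v\text{ admissible},\ \|Xv\|_W^2\le A\,s_n\log p\}.
\]
Let $\omega_n=1$ if the responses are bounded and $\omega_n=\log n$ otherwise.

\begin{cond}\label{c:dim}
$p\ge n$, $1\le s\le s_n$, and $s_n\log p=o(n)$.
\end{cond}

\begin{cond}\label{c:design}
There are constants $\lambda,K>0$ such that:
\begin{itemize}
\item[(a)] $\|Xv\|_W^2\ge\lambda n\|v\|^2$ for all admissible $v$;
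\item[(b)] $\max_i\|x_{i,S^\star}\|^2\le K(s+\log n)$ and $\max_{i,j}x_{ij}^2\le K\log p$;
\item[(c)] for all fixed $a,A>0$,
\[
\sup_{0\ne u\in\U(A)}\ \|u\|_W^{-2}\sum_i(w_i+\omega_n)\,u_i^2\,1\{|u_i|>a\}\to0 .
\]
\end{itemize}
\end{cond}

\begin{cond}\label{c:prior}
The constants $\alpha\in(0,1)$, $\gamma>0$ and $\beta>\limsup(\log s)/(\log p)$ are fixed.
\end{cond}

Condition~\ref{c:design}(c) says that a small sparse change in the linear predictor is not carried by a few observations. Suppose that the entries of $X$ are bounded, that (a) holds, and that $s_n^2\log p=o(n)$. Then $\|u\|_\infty\to0$ uniformly on $\U(A)$, so (c) is trivial. Hence Condition~\ref{c:design} is implied by the design assumptions of \citet{tm}. It also holds in a far larger range.

\begin{prop}\label{prop:design}
Assume Condition~\ref{c:dim}. Let the rows of $X$ be i.i.d., not necessarily centered. Suppose that, for a constant $K_0$, we have $\|\theta^\star\|\le K_0$, and that $x_1^\top v$ has sub-Gaussian norm at most $K_0$ and second moment at least $1/K_0$ for every unit vector $v$. In logistic regression, Condition~\ref{c:design} then holds with high probability. The same is true for every family satisfying \eqref{eq:family} if $s_n\log p\le n^{1-\epsilon_0}$ for some $\epsilon_0>0$.
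\end{prop}

Our beta-min condition is
\begin{equation}\label{eq:betamin}
\min_{j\in S^\star}\theta_j^{\star2}\ge \Cm\,\frac{\log p}{n}.
\end{equation}
This order is optimal, by the usual application of Fano's inequality to the $p-s+1$ possible positions of one weak signal.

\subsection{Posterior concentration results}

The first result treats fixed designs.

\begin{thm}\label{thm:fixed}
Assume Conditions~\ref{c:dim}--\ref{c:prior} and \eqref{eq:betamin}, where $\Cm$ is sufficiently large in terms of $(\alpha,\beta,\lambda,K)$. If
\begin{equation}\label{eq:threshold}
s^2=o(n\log p),
\end{equation}
then $\pi^n(S^\star)\to1$ and $\tilde\pi^n(S^\star)\to1$ in probability.
\end{thm}

The admissible order of $s$ is thus $\min\{(n\log p)^{1/2},\,n/\log p\}$, compared to $(n/\log p)^{1/2}$ in \citet{lilu} and $(n/\log p)^{1/3}$ in \citet{lcm}. When $\log p=n^{1/3}$, for example, these orders are $n^{2/3}$, $n^{1/3}$ and $n^{2/9}$. Under \eqref{eq:threshold}, every $\beta>1/2$ satisfies Condition~\ref{c:prior}.

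Condition \eqref{eq:threshold} has no counterpart in the linear model. The next result shows that it cannot be removed for any other family.

\begin{thm}\label{thm:fail}
Suppose that $b$ satisfies \eqref{eq:family} and is not quadratic. Fix any $\alpha\in(0,1)$ and $\beta,\gamma,\epsilon_0>0$. Let $p\ge n$, $s<s_n$, $s_n\log p\le n^{1-\epsilon_0}$, $s^3=o(n^2)$, and
\[
\liminf\frac{s^2}{n\log p}>0 .
\]
Then, for every $\Cm$, there are designs with entries in $\{-1,0,1\}$ and $s$-sparse vectors $\theta^\star$ such that \eqref{eq:betamin} holds, Condition~\ref{c:design} holds with constants not depending on $\Cm$, and yet $\pi^n(S^\star)\to0$ and $\tilde\pi^n(S^\star)\to0$ in probability.
\end{thm}

If $\log p\le n^c$ for some $c<1/3$, then Theorem~\ref{thm:fail} applies to every $s\asymp(n\log p)^{1/2}$, so the two theorems meet exactly. If $\log p\gtrsim n^{1/3}$, then \eqref{eq:threshold} already follows from Condition~\ref{c:dim}.

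The failure comes from the classical bias of the profile score in the presence of many nuisance parameters \citep{ns,mt}. Fitting $s$ coefficients can shift the score of an inactive covariate by an amount of order $s$. The resulting gain in log-likelihood has order $s^2/n$, while the prior charges only order $\log p$ for the extra variable. This requires an inactive covariate that is aligned with the bias, which is unlikely in a Gaussian design.

\begin{thm}\label{thm:gauss}
Consider logistic regression with i.i.d.\ rows $x_i\sim\nm(0,\Sigma)$, where the eigenvalues of $\Sigma$ lie in $[1/K_0,K_0]$ and $\|\theta^\star\|\le K_0$. Assume Conditions~\ref{c:dim} and \ref{c:prior}, and \eqref{eq:betamin} with $\Cm$ sufficiently large in terms of $(\alpha,\beta,K_0)$. Then $\pi^n(S^\star)\to1$ and $\tilde\pi^n(S^\star)\to1$ in probability, under the joint law of $(X,y)$.
\end{thm}

Here the only restriction on sparsity is $s\le s_n=o(n/\log p)$, and every $\beta>1$ is allowed. Since $n$ binary responses carry at most $n$ bits, no method can recover an arbitrary support unless $s\log(p/s)=O(n)$. For $p\ge n^{1+\epsilon_0}$, the range in Theorem~\ref{thm:gauss} is therefore optimal, up to the distinction between $o(n)$ and $O(n)$.

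\subsection{Posterior distribution approximation}

Let $\varrho=\gamma/(1+\alpha\gamma)$. Let $\Psi^n$ be the distribution under which $\theta_{S^\star}\sim\nm(\hat\theta_{S^\star},\varrho J_{S^\star}^{-1})$ and all other coordinates vanish. The choice $\gamma=1/(1-\alpha)$ gives $\varrho=1$, so that the covariance is exactly the inverse of the oracle observed information.

\begin{thm}\label{thm:bvm}
\textup{(a)} Under the assumptions of Theorem~\ref{thm:fixed}, if $s^2=o(n)$, then $\E\,\tv(\Pi^n,\Psi^n)\to0$.

\textup{(b)} Consider any Poisson regression that satisfies Conditions~\ref{c:dim}--\ref{c:prior}, has an active intercept, and has $\sum_iw_i=O(n)$. If $\liminf s^2/n>0$, then there is $c>0$ such that $\tv(\Pi^n,\Psi^n)\ge c$ with high probability.
\end{thm}

Part (a) shows that, once $s\log p=o(n)$, the dimension condition of \citet{kat1} for a known support also suffices for an unknown one. Proposition~\ref{prop:design} supplies designs to which part (b) applies.

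\section{Conclusion}
\label{S:discuss}

For this empirical Bayes posterior on fixed designs, normality holds up to $s\asymp n^{1/2}$ and selection up to $s\asymp(n\log p)^{1/2}$, provided that $s\log p=o(n)$. Both limits are attained by examples. In logistic regression with a Gaussian design, selection continues up to $s\asymp n/\log p$.

Unlike \citet{tm} and \citet{lilu}, we treat only canonical links, and we keep $\gamma$ fixed. The proof of Theorem~\ref{thm:gauss} uses the boundedness of $b''$, so we have not settled Poisson regression with a Gaussian design beyond \eqref{eq:threshold}. Finally, Theorem~\ref{thm:fail} concerns this particular posterior. It leaves open whether a prior that corrects the profile score bias can pass the threshold on all regular designs.

\appendix

\section{Technical preliminaries}

Conditions~\ref{c:dim}--\ref{c:design} are in force throughout this section, and $\alpha\in(0,1)$ and $\gamma>0$ are fixed. The constants $c$, $C$, and those implicit in $\lesssim$, do not depend on $n$, on the configuration, or on $\Cm$.

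\subsection{Likelihood-related properties}

Define
\[
B(\eta,u)=b(\eta+u)-b(\eta)-b'(\eta)u,\qquad r(\eta,u)=b'(\eta+u)-b'(\eta)-b''(\eta)u,
\]
and, for vectors, $D(\eta,u)=\sum_iB(\eta_i,u_i)$. By \eqref{eq:family}, $\log b''$ is 1-Lipschitz. Taylor's formula with integral remainder then gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
\tfrac12e^{-|u|}b''(\eta)u^2\le B(\eta,u)\le\tfrac12e^{|u|}b''(\eta)u^2,\qquad |r(\eta,u)|\le B(\eta,u),\\
|B(\eta,u)+B(\eta,-u)-b''(\eta)u^2|\le b''(\eta)u^4e^{|u|}.
\end{gathered}
\end{equation}
It also gives $B(\eta,u)\le b''(\eta)(e^{|u|}-1-|u|)\le b''(\eta)u^2$ for $|u|\le1$. The errors $\eps=y-b'(\eta^\star)$ satisfy $\log\E e^{u\eps_i}=B(\eta_i^\star,u)$. By Chernoff's bound, for $f\in\RR^n$ and $x>0$,
\begin{equation}\label{eq:bern}
\prob\{|f^\top\eps|>2\|f\|_W\sqrt x+2\|f\|_\infty x\}\le2e^{-x}.
\end{equation}

Write $\bar s=s+\log n$, and note that $\bar s\log n=o(n)$. Let $X_\star=X_{S^\star}$, let $V_\star$ be its column space, and let $J_0=X_\star^\top WX_\star$. The $W$-orthogonal projection onto $V_\star$ is $P=X_\star J_0^{-1}X_\star^\top W$. For the true configuration we write $\hat\theta,\hat\eta,\hat J$ in place of $\hat\theta_{S^\star},\eta^{S^\star},J_{S^\star}$, and set
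\[
\hat w=b''(\hat\eta),\quad \hat\eps=y-b'(\hat\eta),\quad \xi_0=PW^{-1}\eps,\quad \delta_0=\hat\eta-\eta^\star,\quad r_0=r(\eta^\star,\delta_0).
\]
Then $\E\|\xi_0\|_W^2=s$ and $\hat\eps=\eps-W\delta_0-r_0$.

\begin{lem}\label{lem:curv}
For each $A$, uniformly over $u\in\U(A)$ and over $u'=Xv$ with $v$ admissible,
\[
\sum_ib''(\eta_i^\star+u_i)\,u_i'^2\ge\{1-o(1)\}\|u'\|_W^2 .
\]
With high probability, $\hat\theta$ exists, $\|\delta_0\|_W\le3\|\xi_0\|_W$, $\delta_0\in\U(1)$, and $D(\hat\eta,u)\ge\{\frac12-o(1)\}\|u\|_W^2$ on $\U(A)$.
\end{lem}

\begin{proof}
Rescale so that $\|u'\|_W^2=As_n\log p$, and fix $a>0$. If $|u_i|\le a$, then $b''(\eta_i^\star+u_i)\ge e^{-a}w_i$. For the remaining indices, use
\[
u_i'^2\,1\{|u_i|>a\}\le u_i'^2\,1\{|u_i'|>a\}+u_i^2\,1\{|u_i|>a\}
\]
and Condition~\ref{c:design}(c). The sum is therefore at least $\{e^{-a}-o(1)\}\|u'\|_W^2$, and $a$ is arbitrary.

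For $u\in V_\star\cap\U(1)$, the log-likelihood ratio of $\eta^\star+u$ to $\eta^\star$ is
\[
\eps^\top u-D(\eta^\star,u)\le\|\xi_0\|_W\|u\|_W-\{\tfrac12-o(1)\}\|u\|_W^2 .
\]
Since $\|\xi_0\|_W^2=O_P(s)=o_P(s_n\log p)$, concavity gives the claims on $\hat\theta$ and $\delta_0$. For the last claim, integrate the first bound along the segment from $\delta_0$ to $\delta_0+u$, which lies in $\U(2A+2)$.
\end{proof}

The next lemma sharpens this description of the oracle MLE.

\begin{lem}\label{lem:oracle}
Suppose that $s^3=o(n^2)$, and put $e=\delta_0-\xi_0\in V_\star$. Then
\[
\|\delta_0\|_\infty=o_P(1),\qquad \|e\|_W\le\|W^{-1}r_0\|_W=O_P\{(s\bar s/n)^{1/2}\}.
\]
The analogous statements, including existence of the MLE, hold for any given $S\supset S^\star$ with $|S|=s+1$ and $\max_i\|x_{i,S}\|^2\lesssim\bar s$.
\end{lem}

\begin{proof}
Let $\sigma_i^2=x_{i,S^\star}^\top J_0^{-1}x_{i,S^\star}$ and $\sigma^2=\max_i\sigma_i^2\lesssim\bar s/n$. Then $\sum_iw_i\sigma_i^2=s$, and $\|u\|_\infty\le\sigma\|u\|_W$ on $V_\star$.

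Each $\xi_{0i}$ has the form $f^\top\eps$ with $\|f\|_W=\sigma_i$ and $\|f\|_\infty\le\sigma^2$. Since $\sigma^2\log n\to0$, \eqref{eq:bern} gives $\|\xi_0\|_\infty=o_P(1)$. The fourth cumulant of $\eps_j$ is at most $w_j$ in absolute value, so $\E\xi_{0i}^4\le3\sigma_i^4+\sigma^4\sigma_i^2$. Therefore
\[
\rho_0:=4\Bigl(\sum_iw_i\xi_{0i}^4\Bigr)^{1/2}=O_P(\sigma\sqrt s),\qquad \sigma\rho_0=O_P(\bar s\sqrt s/n)=o_P(1).
\]
Suppose that $\|\xi_0\|_\infty\le1/2$ and $\sigma\rho_0\le1/4$. For $u\in V_\star$ with $\|u\|_W\le\rho_0$,
\[
\|W^{-1}r(\eta^\star,\xi_0+u)\|_W\le\rho_0/2+2\|u\|_\infty\|u\|_W\le\rho_0 .
\]
By Brouwer's theorem, $u\mapsto-PW^{-1}r(\eta^\star,\xi_0+u)$ has a fixed point in this ball. The fixed point equation is the score equation, so the fixed point is $e$, and the bounds follow. The argument never uses that the true coefficients are non-zero, so it applies to $S$ as well.
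\end{proof}

For $T$ disjoint from $S^\star$ with $t=|T|\le s_n$, let $E_T$ be the $W$-orthogonal complement of $V_\star$ in the column space of $X_{S^\star\cup T}$. It has dimension $t$. Put
\[
Q_T=\tfrac12\sup\{(\eps^\top\xi)^2:\xi\in E_T,\ \|\xi\|_W\le1\}.
\]

\begin{lem}\label{lem:score}
Fix $\bar\alpha\in(0,1)$ and $\iota>0$. With high probability, for all $0\le t\le s_n$,
\[
\max_{|T|=t}Q_T\le4t\log p,\qquad \sum_{|T|=t}e^{\bar\alpha Q_T}\le\binom{p-s}{t}p^{\iota t}.
\]
\end{lem}

\begin{proof}
The case $t=0$ is trivial. The event $\mathcal E=\{|\eps_i|\le C(w_i+\omega_n)\text{ for all }i\}$ has probability tending to one, by \eqref{eq:bern} or by boundedness. Fix $a\in(0,1/10]$ with $1-5a>\bar\alpha$.

Let $0<x\le4t\log p$, and let $\xi\in E_T$ satisfy $\|\xi\|_W^2=2x$, so that $\xi\in\U(8)$. Put $\xi_i'=\xi_i1\{|\xi_i|\le a\}$. For large $n$, Condition~\ref{c:design}(c) gives $|\eps^\top(\xi-\xi')|\le ax$ on $\mathcal E$. By \eqref{eq:taylor}, $\log\E\exp(\eps^\top\xi')\le e^ax\le(1+2a)x$. Hence
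\[
\prob\{\mathcal E,\ \eps^\top\xi\ge2(1-a)x\}\le e^{-(1-5a)x}.
\]
The unit sphere of $E_T$ has a subset of at most $C^t$ points such that every unit vector has $W$-inner product at least $1-a$ with one of them. Consequently
\[
\prob(\mathcal E,\ Q_T\ge x)\le C^te^{-(1-5a)x},\qquad 0<x\le4t\log p .
\]
Taking $x=4t\log p$ and summing over $T$ and $t\ge1$ proves the first claim. Integrating the tail bound gives $\E[e^{\bar\alpha Q_T};\,\mathcal E,\ Q_T\le4t\log p]\le C^t$. The second claim follows from Markov's inequality, because $\sum_{t\ge1}(Cp^{-\iota})^t\to0$.
\end{proof}

\subsection{Marginal likelihood}

Let $\mu\propto e^{-F}$ and $\nu\propto e^{-G}$ be smooth probability densities on $\RR^d$. By the definition of Kullback--Leibler divergence,
\begin{equation}\label{eq:kl}
\log\int e^{-F}-\log\int e^{-G}=\KL(\nu\|\mu)-\E_\nu(F-G).
\end{equation}
If $\nabla^2F\succeq\lambda_0I$ with $\lambda_0>0$, then the Poincar\'e, transportation and logarithmic Sobolev inequalities \citep{ov,bgl} state that
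\begin{equation}\label{eq:lsi}
\mathrm{Cov}(\mu)\preceq\lambda_0^{-1}I,\qquad
\frac{\lambda_0}{2}\,\mathcal W^2(\nu,\mu)\le\KL(\nu\|\mu)\le\frac1{2\lambda_0}\E_\nu\|\nabla(F-G)\|^2,
\end{equation}
where $\mathcal W$ is the quadratic Wasserstein distance.

For a configuration $S$ with $|S|\le s_n$, write
\[
T=S\setminus S^\star,\quad M=S^\star\setminus S,\quad t=|T|,\quad m=|M|,\quad k=t+m,\quad \delta_S=\eta^S-\hat\eta .
\]
Call $S$ \emph{$A$-near} if $\hat\theta_S$ exists and $\delta_S\in\U(A)$. Define $R(S)=m_n(S)/L_n(\hat\theta_S)^\alpha$. Given $S$, the posterior of $v=\theta_S-\hat\theta_S$ is $\mu_S\propto e^{-H_S}$, where
\[
H_S(v)=\alpha D(\eta^S,X_Sv)+v^\top J_Sv/(2\gamma).
\]
Moreover,
\begin{equation}\label{eq:R}
R(S)=(2\pi\gamma)^{-|S|/2}(\det J_S)^{1/2}\int_{\RR^S}e^{-H_S}.
\end{equation}
Let $\nu_S=\nm(0,\varrho J_S^{-1})$. Since $\varrho^{-1}=\alpha+\gamma^{-1}$, identity \eqref{eq:kl} gives
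\begin{equation}\label{eq:Rid}
\log R(S)=-\tfrac{|S|}2\log(1+\alpha\gamma)+\KL(\nu_S\|\mu_S)-\Gamma_S,
\end{equation}
where $\Gamma_S=\alpha\E_{\nu_S}\{D(\eta^S,X_Sv)-v^\top J_Sv/2\}$.

\begin{lem}\label{lem:laplace}
Fix $A$. With high probability, all $A$-near configurations satisfy
\[
\sigma_{S,i}^2:=x_{i,S}^\top J_S^{-1}x_{i,S}\lesssim\frac{\bar s+t\log p}{n},\qquad
\KL(\nu_S\|\mu_S)+|\Gamma_S|\lesssim\frac{|S|(\bar s+t\log p)}{n}.
\]
In particular, $-\log R(S^\star)\lesssim s$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:curv} gives $J_S\succeq(\lambda n/2)I$, so the first bound follows from Condition~\ref{c:design}(b). In particular, $\sigma_{S,i}\to0$ uniformly. Since $\nabla^2H_S\succeq J_S/\gamma$, we may apply \eqref{eq:lsi} in the coordinates $J_S^{1/2}v$. With $u=X_Sv$, this gives
\begin{equation}\label{eq:klS}
\KL(\nu_S\|\mu_S)\le\frac{\alpha^2\gamma}2\,\E_{\nu_S}\|J_S^{-1/2}X_S^\top r(\eta^S,u)\|^2
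\le\frac{\alpha^2\gamma}2\sum_i\frac{\E_{\nu_S}r(\eta_i^S,u_i)^2}{b''(\eta_i^S)} .
\end{equation}
Under $\nu_S$, $u_i\sim\nm(0,\varrho\sigma_{S,i}^2)$. By \eqref{eq:taylor} and the symmetry of $u_i$, both the last sum and $|\Gamma_S|$ are at most $C\sum_ib''(\eta_i^S)\sigma_{S,i}^4$. It remains to use $\sum_ib''(\eta_i^S)\sigma_{S,i}^2=|S|$.
\end{proof}

\subsection{A criterion for selection consistency}

The following lemma reduces both positive selection theorems to three estimates. As in \citet{mmw}, the assumption $\alpha<1$ lets us average the likelihood ratios over added variables.

\begin{lem}\label{lem:master}
Assume also Condition~\ref{c:prior} and \eqref{eq:betamin}, with $\Cm$ large in terms of $(\alpha,\beta,\lambda)$. Suppose that, for each fixed $A$, the following hold with high probability, with uniform $o(1)$ terms:
\begin{itemize}
\item[\rm(i)] $|\hat\theta_j-\theta_j^\star|\le|\theta_j^\star|/2$ for all $j\in S^\star$;
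\item[\rm(ii)] $|r_0^\top\xi|\le o(1)(t\log p)^{1/2}\|\xi\|_W$ for all $T$ and all $\xi\in E_T$;
\item[\rm(iii)] $\log\{R(S)/R(S^\star)\}\le o(1)(k\log p+\|\delta_S\|_W^2)$ for all $A$-near $S$.
\end{itemize}
Then $\pi^n(S^\star)\to1$ and $\tilde\pi^n(S^\star)\to1$ in probability.
\end{lem}

\begin{proof}
Let $\bar\alpha=(1+\alpha)/2$, and choose $\iota>0$ such that $s+1\le p^{\beta-2\iota}$ for large $n$. Work on the event where (i)--(iii) and the conclusions of Lemmas~\ref{lem:curv}, \ref{lem:score} and \ref{lem:laplace} hold.

Let $\theta$ be supported on $S\cup S^\star$, and put $u=X(\theta-\hat\theta)$ and $\xi=(I-P)u\in E_T$. Since $X_\star^\top\hat\eps=0$ and $\delta_0^\top W\xi=0$,
\[
\hat\eps^\top u=\hat\eps^\top\xi=\eps^\top\xi-r_0^\top\xi\le\Delta_T\|u\|_W,
\]
where $\Delta_T=(2Q_T)^{1/2}+o(1)(t\log p)^{1/2}\le3(t\log p)^{1/2}$. Thus, for $u\in\U(A)$,
\begin{equation}\label{eq:LR}
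\ell_n(\theta)-\ell_n(\hat\theta)=\hat\eps^\top u-D(\hat\eta,u)\le\Delta_T\|u\|_W-\{\tfrac12-o(1)\}\|u\|_W^2 .
\end{equation}

Take $A\ge200$. When $\|u\|_W^2=As_n\log p$, the right side of \eqref{eq:LR} is at most $-(A/4)s_n\log p$. By concavity, the left side obeys the same bound outside this ellipsoid. If the supremum of the left side over $\RR^S$ exceeds that bound, then it is attained inside the ellipsoid, and $S$ is $A$-near. Now $m_n(S)\le\sup_{\RR^S}L_n^\alpha$ and $\pi_n(S^\star)\gtrsim p^{-(1+\beta)s}$. The configurations that are not $A$-near therefore have total posterior mass at most
\[
Ce^{Cs}\,p^{(1+\beta)s-\alpha As_n/4}.
\]
Fix $A$ large enough that this tends to zero.

Now let $S$ be $A$-near, and put $x=\|\delta_S\|_W$. Combine \eqref{eq:LR} and (iii) with the inequality $\alpha\Delta_Tx\le\bar\alpha\Delta_T^2/2+\alpha^2x^2/(2\bar\alpha)$. With $c_\alpha=\alpha(1-\alpha/\bar\alpha)/4$, we get
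\[
\log\frac{m_n(S)}{m_n(S^\star)}\le\bar\alpha Q_T-c_\alpha x^2+o(k\log p).
\]
By (i), $x^2\ge\lambda n\sum_{j\in M}\hat\theta_j^2\ge\lambda\Cm m(\log p)/4$. Also,
\[
\frac{\binom sm\binom{p-s}t\binom ps}{\binom p{s+t-m}}
=\binom{s-m+t}{t}\frac{(p-s-t+m)!}{m!\,(p-s-t)!}\le(s+1)^tp^m .
\]
By Lemma~\ref{lem:score}, the sum of $\pi^n(S)/\pi^n(S^\star)$ over $A$-near $S\ne S^\star$ is at most
\[
\sum_{(t,m)\ne(0,0)}\bigl\{p^{-\iota+o(1)}\bigr\}^t\bigl\{p^{1+\beta-c_\alpha\lambda\Cm/4+o(1)}\bigr\}^m .
\]
This vanishes if $\Cm>4(1+\beta)/(c_\alpha\lambda)$. The same proof applies to $\tilde\pi^n$ with $R(S)$ replaced by $(1+\alpha\gamma)^{-|S|/2}$, for which (iii) is immediate.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:design}}

The variables $(x_i^\top v)^2$ are sub-exponential. Apply Bernstein's inequality on a $1/4$-net of each coordinate sphere \citep[Sections~2.8 and 4.4]{versh}, and take a union bound over supports and over sets of rows. With high probability, for all $2s_n$-sparse unit vectors $v$ and all non-empty $\I\subseteq\{1,\dots,n\}$,
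\begin{equation}\label{eq:rip}
\bigl|\|Xv\|^2-\E\|Xv\|^2\bigr|=o(n),\qquad
\sum_{i\in\I}(x_i^\top v)^2\lesssim|\I|\log\frac{en}{|\I|}+s_n\log p .
\end{equation}
Part (b) follows from sub-Gaussian tail bounds and a net in the same way.

If $C_1$ is a large constant, then with high probability only a small fraction of the rows have $|\eta_i^\star|>C_1$. By \eqref{eq:rip}, these rows carry at most half of $\|Xv\|^2$. On the other rows, $w_i\ge b''(0)e^{-C_1}$. This proves (a).

For $u\in\U(A)$, part (a) and \eqref{eq:rip} give $\|u\|^2\lesssim s_n\log p$. Hence $|u_i|>a$ for at most $Cs_n\log p$ indices. By \eqref{eq:rip} again, the supremum in (c) is at most
\[
C\,(\max_iw_i+\omega_n)\,\frac{s_n\log p}{n}\,\log\frac{en}{s_n\log p}.
\]
The factor $\max_iw_i+\omega_n$ is bounded in logistic regression. In general it is $n^{o(1)}$, because $w_i\le b''(0)e^{|\eta_i^\star|}$ and $\|\eta^\star\|_\infty\lesssim(\log n)^{1/2}$ with high probability. \qed

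\subsection{Proof of Theorem~\ref{thm:fixed}}

We verify the hypotheses of Lemma~\ref{lem:master}. Multiplying \eqref{eq:threshold} by $s\log p=o(n)$ gives $s^3=o(n^2)$, so Lemma~\ref{lem:oracle} applies. Since $s\bar s/n=o(\log p)$,
\[
\|e\|_W\le\|W^{-1}r_0\|_W=o_P\{(\log p)^{1/2}\}.
\]
Hypothesis (ii) follows by the Cauchy--Schwarz inequality.

For (i), Condition~\ref{c:design}(a) shows that $\hat\theta-\theta^\star$ differs from $J_0^{-1}X_\star^\top\eps$ by a vector of norm at most $(\lambda n)^{-1/2}\|e\|_W$. Each coordinate of $J_0^{-1}X_\star^\top\eps$ equals $f^\top\eps$ for some $f\in V_\star$ with $\|f\|_W^2\le1/(\lambda n)$ and $\|f\|_\infty\lesssim(\bar s/n)^{1/2}\|f\|_W$. By \eqref{eq:bern} with $x=2\log n$, we get $\|\hat\theta-\theta^\star\|_\infty\lesssim\{(\log p)/n\}^{1/2}$ with high probability. This gives (i) for large $\Cm$.

For (iii), let $S\ne S^\star$ be $A$-near, so that $k\ge1$. By \eqref{eq:Rid} and Lemma~\ref{lem:laplace},
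\[
\log\frac{R(S)}{R(S^\star)}\lesssim k+\frac{s\bar s}{n}+t\,\frac{\bar s+2s_n\log p}{n}=o(k\log p).
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:fail}}

\emph{Step 1: the design.} Choose $\eta_0\ne0$ with $b_3:=b'''(\eta_0)\ne0$, and put $b_2=b''(\eta_0)$. Let $\kappa\in(0,1/2)$ be a constant to be chosen, let $n_1=2\lfloor\kappa n/2\rfloor$, and let $\I=\{1,\dots,n_1\}$. The columns of $X$ are as follows.
\begin{itemize}
\item Column 1 is the vector of ones, $\one$.
\item Columns $2,\dots,s$ vanish off $\I$. On the first half of $\I$ they consist of independent random signs, and $x_{i+n_1/2,j}=-x_{ij}$ for $i\le n_1/2$.
\item Column $s+1$ is the indicator $\one_\I$.
\item All other entries are independent random signs.
\end{itemize}
Take $S^\star=\{1,\dots,s\}$, with $\theta_1^\star=\eta_0$ and $\theta_j^\star=\{\Cm(\log p)/n\}^{1/2}$ for $2\le j\le s$.

Since $s\log p\le n^{1-\epsilon_0}$, Hoeffding's inequality gives $\max_i|\eta_i^\star-\eta_0|=o_P(1)$. The rows are i.i.d.\ and sub-Gaussian within each half of $\I$ and within $\I^c$. Thus \eqref{eq:rip} holds for each of these three blocks, and hence for $X$. Moreover,
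\[
\E\|Xv\|^2=n_1(v_1+v_{s+1})^2+(n-n_1)v_1^2+n_1\sum_{j=2}^sv_j^2+n\sum_{j>s+1}v_j^2\gtrsim n\|v\|^2 .
\]
As in the proof of Proposition~\ref{prop:design}, Condition~\ref{c:design} holds with high probability, with constants depending only on $\kappa$ and $b_2$. Fix a sequence of realizations with all these properties. Columns $2,\dots,s$ then have Gram matrix $n_1\{I+o(1)\}$ in operator norm, and they are exactly orthogonal to $\one$ and $\one_\I$.

We compare $S^\star$ with $S_1=S^\star\cup\{s+1\}$. For both configurations, Lemma~\ref{lem:oracle} gives $\max_i|\eta_i^S-\eta_0|=o_P(1)$. Hence, uniformly in $i$,
\begin{equation}\label{eq:lev}
\sigma_{S,i}^2=\{1+o_P(1)\}\frac{s}{b_2n_1}\quad(i\in\I),\qquad \sigma_{S,i}^2=O_P(1/n)\quad(i\notin\I).
\end{equation}

\emph{Step 2: the gain in likelihood.} The vector $\xi=\one_\I-(n_1/n)\one$ is Euclidean-orthogonal to $V_\star$, and $\|\xi\|^2\sim\kappa(1-\kappa)n$. Since $W\xi_0=P^\top\eps$ and $\xi^\top e=0$,
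\[
\xi^\top\hat\eps=\{(I-P)\xi\}^\top\eps-\xi^\top(W-b_2I)e-\xi^\top r_0 .
\]
The first term is $O_P(\sqrt n)=o_P(s)$. The second is $o(\sqrt n)\,O_P(s/\sqrt n)=o_P(s)$.

For the third term, $r_{0i}=\{b_3/2+o_P(1)\}\delta_{0i}^2$ uniformly in $i$. In the notation of Lemma~\ref{lem:oracle}, the quadratic form $\|\xi_0\|_W^2$ has mean $s$ and variance $2s+\sum_i\sigma_i^4b''''(\eta_i^\star)=O(s)$. Also $\sum_{i\notin\I}\E\xi_{0i}^2=O(1)$ and $\|e\|^2=o_P(s)$. It follows that
\[
\sum_{i\in\I}\delta_{0i}^2=s/b_2+o_P(s),\qquad \sum_{i\notin\I}\delta_{0i}^2=o_P(s).
\]
Therefore $\xi^\top\hat\eps=-(1-\kappa)b_3s/(2b_2)+o_P(s)$. Evaluate the likelihood under $S_1$ at $\hat\eta+\tau\xi$, where $\tau=\xi^\top\hat\eps/(b_2\|\xi\|^2)=o_P(1)$. This gives
\begin{equation}\label{eq:gain}
\ell_n(\hat\theta_{S_1})-\ell_n(\hat\theta)\ge\tau\xi^\top\hat\eps-D(\hat\eta,\tau\xi)
=\Bigl\{\frac{(1-\kappa)b_3^2}{8\kappa b_2^3}+o_P(1)\Bigr\}\frac{s^2}{n}.
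\end{equation}

\emph{Step 3: the marginal likelihood does not cancel the gain.} We use \eqref{eq:Rid}. For both configurations, a fourth-order Taylor expansion gives
\[
\Gamma_S=\{\alpha\varrho^2b''''(\eta_0)/8+o_P(1)\}\sum_i\sigma_{S,i}^4 .
\]
The remainder is controlled by the continuity of $b''''$ and the bound $|b''''(\eta+u)|\le b''(\eta)e^{|u|}$. By \eqref{eq:lev}, $\Gamma_{S_1}-\Gamma_{S^\star}=o_P(s^2/n)$.

The divergence in \eqref{eq:Rid} is non-negative for $S_1$, so it remains to bound it for $S^\star$. Let $P_0$ be the Euclidean projection onto $V_\star$. By the first inequality in \eqref{eq:klS}, with high probability,
\[
\KL(\nu_{S^\star}\|\mu_{S^\star})\le(\alpha^2\gamma/b_2)\,\E_{\nu_{S^\star}}\|P_0\,r(\hat\eta,u)\|^2,\qquad u=X_\star v .
\]
Write $u=v_1\one+u'$, and let $f_i=u_i'^2$. Under $\nu_{S^\star}$, the variance of $v_1$ is $O_P(1/n)$. Taylor's formula and \eqref{eq:lev} give
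\[
\E_{\nu_{S^\star}}\|r(\hat\eta,u)-b_3f/2\|^2=o_P(s^2/n).
\]
The vector $f$ takes equal values on paired rows, so it is orthogonal to columns $2,\dots,s$. Thus $\|P_0f\|^2=(\sum_if_i)^2/n$. The expectation of this quantity is at most
\[
\frac3n\Bigl(\sum_i\E_{\nu_{S^\star}}f_i\Bigr)^2=\{3+o_P(1)\}\frac{\varrho^2s^2}{b_2^2n}.
\]
Hence $\KL(\nu_{S^\star}\|\mu_{S^\star})\le\{C_2+o_P(1)\}s^2/n$, where $C_2$ does not depend on $\kappa$.

Since $\pi_n(S_1)/\pi_n(S^\star)\ge p^{-1-\beta}$, these bounds and \eqref{eq:gain} yield
\[
\log\frac{\pi^n(S_1)}{\pi^n(S^\star)}\ge\Bigl\{\frac{\alpha(1-\kappa)b_3^2}{8\kappa b_2^3}-C_2+o_P(1)\Bigr\}\frac{s^2}{n}-(1+\beta)\log p-O(1).
\]
The same bound holds for $\tilde\pi^n$ with $C_2=0$. For a sufficiently small $\kappa$, chosen independently of $\Cm$, the right side tends to infinity in probability. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

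By Proposition~\ref{prop:design}, Condition~\ref{c:design} holds with high probability, with fixed constants and a deterministic rate in (c). We may therefore apply Lemmas~\ref{lem:curv}, \ref{lem:score} and \ref{lem:laplace} conditionally on $X$. The proof of Lemma~\ref{lem:master} is deterministic given their conclusions, so it suffices to verify (i)--(iii) under the joint law.

All bounds below hold with high probability, simultaneously over the indices involved. In this proof, $x_i$ denotes the $i$th row of $X_\star$. We repeatedly use $\|x_i\|^2\lesssim\bar s$, the bound $\|X_S\|_{\rm op}^2\lesssim n$ for $|S|\le2s_n$, and the boundedness of $b''$, $b'''$ and $b''''$. Statistics built from an MLE that does not exist are set to zero.

\medskip\noindent
\emph{Step 1: two consequences of Gaussianity.} Let $\Sigma_\star=\Sigma_{S^\star,S^\star}$. For $j\notin S^\star$, the residual column $z_j=X_j-X_\star\Sigma_\star^{-1}\Sigma_{S^\star,j}$ is independent of $(X_\star,y)$, and its entries are i.i.d.\ centered normal with variance at most $K_0$. Let a vector $f$ and a positive semidefinite matrix $\Xi$ be given functions of $(X_\star,y)$. Gaussian tail bounds yield
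\begin{equation}\label{eq:indep}
\max_j|z_j^\top f|\lesssim\|f\|(\log p)^{1/2},\qquad \max_jz_j^\top\Xi z_j\lesssim\mathrm{tr}(\Xi)\log p .
\end{equation}
Write $Z_T=(z_j)_{j\in T}$. The change of coordinates from $(X_\star,X_T)$ to $(X_\star,Z_T)$ has determinant one, and both it and its inverse have bounded norm.

For the active coordinates we use rotational invariance, as in \citet{zsc}. Let $\zeta\in\RR^{S^\star}$ be a function of $(X_\star,y)$ such that $\zeta(X_\star\Omega,y)=\Omega^{-1}\zeta(X_\star,y)$ for every invertible $\Omega$ that fixes $\theta^\star_{S^\star}$. Take $\Omega=\Sigma_\star^{-1/2}U\Sigma_\star^{1/2}$, where $U$ is orthogonal and fixes $\Sigma_\star^{1/2}\theta^\star_{S^\star}$. Then $(X_\star\Omega,y)$ has the same law as $(X_\star,y)$. Hence the component of $\Sigma_\star^{1/2}\zeta$ orthogonal to $\Sigma_\star^{1/2}\theta^\star_{S^\star}$ has a uniformly distributed direction. The tail bound for a linear functional on the sphere gives
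\begin{equation}\label{eq:rot}
|\zeta_j|\lesssim\|\zeta\|\Bigl\{\frac{|\theta_j^\star|}{\|\theta^\star\|}+\Bigl(\frac{\log n}{\bar s}\Bigr)^{1/2}\Bigr\},\qquad j\in S^\star .
\end{equation}
When $s\le\log n$, this bound is trivial.

\medskip\noindent
\emph{Step 2: hypotheses (i) and (ii).} Hoeffding's inequality and a net argument give $\|X_\star^\top\eps\|^2\lesssim n\bar s$. By Lemma~\ref{lem:curv}, $\|\hat\theta-\theta^\star\|^2\lesssim\bar s/n$. By \eqref{eq:betamin}, $\|\theta^\star\|^2\ge\Cm\bar s/(2n)$. Applying \eqref{eq:rot} to $\hat\theta-\theta^\star$ gives $|\hat\theta_j-\theta_j^\star|\lesssim\Cm^{-1/2}|\theta_j^\star|$, which proves (i).

Every $\xi\in E_T$ has the form $(I-P)Z_Tv_T$ with $\|v_T\|\lesssim n^{-1/2}\|\xi\|_W$. Since $\|P\|_{\rm op}\lesssim1$, the vector $f=(I-P)^\top r_0$ satisfies $\|f\|\lesssim\|\delta_0\|\lesssim\bar s^{1/2}$. By \eqref{eq:indep},
\[
|r_0^\top\xi|\lesssim(\bar s/n)^{1/2}(t\log p)^{1/2}\|\xi\|_W,
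\]
which proves (ii). The rest of the proof concerns (iii).

\medskip\noindent
\emph{Step 3: bounds for the oracle posterior.} Let
\[
\varphi(\eta,u)=\alpha B(\eta,u)+b''(\eta)u^2/(2\gamma),
\]
so that $H_S(v)=\sum_i\varphi\{\eta_i^S,(X_Sv)_i\}$. Its partial derivatives satisfy
\begin{equation}\label{eq:phi}
|\varphi_\eta|+|\varphi_{\eta\eta}|\lesssim u^2,\qquad|\varphi_u|+|\varphi_{u\eta}|\lesssim|u|,\qquad b''(\eta)/\gamma\le\varphi_{uu}\lesssim1 .
\end{equation}
Write $H=H_{S^\star}$, $\mu=\mu_{S^\star}$, $u=X_\star v$ and $\hat\sigma_i^2=x_i^\top\hat J^{-1}x_i$. Define
\begin{gather*}
h=\bar s/n+\max_i\E_\mu u_i^2,\qquad g_i=\tfrac12\hat\sigma_i^2b'''(\hat\eta_i)-\E_\mu\varphi_\eta(\hat\eta_i,u_i),\\
\zeta=\hat J^{-1}X_\star^\top g,\qquad q=X_\star\zeta .
\end{gather*}
The vector $g$ will describe the first-order effect on $\log R$ of a change in the fitted values.

We have $\nabla^2H\succeq cnI$ and $\nabla H(0)=0$. Integration by parts gives $\E_\mu v^\top\nabla H(v)=s$, so $\E_\mu\|v\|^2\lesssim s/n$ and $\E_\mu\|u\|^2\lesssim s$. Also $\sum_i\hat\sigma_i^2\lesssim s$. Thus $\|g\|_1\lesssim s$ and $\|g\|_\infty\lesssim h$, which imply
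\begin{equation}\label{eq:g}
\|g\|^2+\|q\|^2+n\|\zeta\|^2\lesssim hs .
\end{equation}
We claim that
\begin{equation}\label{eq:deloc}
h=o(1),\qquad\|q\|_\infty=o(1).
\end{equation}
The proof is by the leave-one-out method of \citet{ek} and \citet{sc}; see \citet{saenz} for its use with posterior distributions.

A superscript $(i)$ denotes a quantity computed without observation $i$. Every such quantity is independent of $x_i$. Deleting one observation changes the Hessian of $\ell_n$ by at most $C\bar s=o(n)$ in operator norm. By Lemma~\ref{lem:curv}, $-\ell_n^{(i)}$ therefore has Hessian at least $cnI$ on a ball of radius $c(s_n\log p/n)^{1/2}$ about $\hat\theta$. Its gradient at $\hat\theta$ has norm at most $\|x_i\|$. Hence $\hat\theta^{(i)}$ exists, $\hat J^{(i)}\succeq cnI$, and
\[
\|\hat\theta^{(i)}-\hat\theta\|\lesssim\bar s^{1/2}/n,\qquad \|d\|^2\lesssim\bar s/n,\quad\text{where }d=X_\star(\hat\theta^{(i)}-\hat\theta).
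\]
Next,
\[
\nabla(H-H^{(i)})=x_i\varphi_u(\hat\eta_i,u_i)+\sum_{j\ne i}x_j\{\varphi_u(\hat\eta_j,u_j)-\varphi_u(\hat\eta_j+d_j,u_j)\}.
\]
By \eqref{eq:phi}, its mean squared norm under $\mu$ is at most $C(\bar s+n\|d\|^2)h\lesssim\bar sh$. So \eqref{eq:lsi} gives
\begin{equation}\label{eq:wass}
\mathcal W^2(\mu,\mu^{(i)})\lesssim\bar sh/n^2 .
\end{equation}
The mean $\bar v^{(i)}$ of $\mu^{(i)}$ satisfies $\|\bar v^{(i)}\|^2\lesssim s/n$, by the integration by parts used above. By independence, $(x_i^\top\bar v^{(i)})^2\lesssim s(\log n)/n$ for all $i$. By \eqref{eq:lsi}, $\mathrm{Var}_\mu(u_i)\lesssim\bar s/n$. Together with \eqref{eq:wass}, these bounds give
\[
h\lesssim\bar s(\log n)/n+(\bar s/n)^2h .
\]
Absorbing the last term yields $h\lesssim\bar s(\log n)/n=o(1)$.

To bound $q$, we first show that
\begin{equation}\label{eq:gloo}
\sum_{j\ne i}(g_j-g_j^{(i)})^2\lesssim\bar s/n .
\end{equation}
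In Frobenius norm, $\|\hat J-\hat J^{(i)}\|_F\lesssim\bar s+n\|d\|$. The differences $\hat\sigma_j^2-(\hat\sigma_j^{(i)})^2$ are diagonal entries of $X_\star\{\hat J^{-1}-(\hat J^{(i)})^{-1}\}X_\star^\top$, so their Euclidean norm is at most $C(\bar s/n)^{1/2}$. The change in $b'''(\hat\eta_j)$ contributes at most $Ch\|d\|$ to the norm of $g-g^{(i)}$. For the remaining part of $g$, couple $v\sim\mu$ and $v'\sim\mu^{(i)}$ optimally, and let $a_j^2=\E\{x_j^\top(v-v')\}^2$. By \eqref{eq:wass}, $\sum_ja_j^2\lesssim\bar sh/n$. By \eqref{eq:phi} and the Cauchy--Schwarz inequality,
\[
\bigl|\E\varphi_\eta(\hat\eta_j,x_j^\top v)-\E\varphi_\eta(\hat\eta_j+d_j,x_j^\top v')\bigr|\lesssim h|d_j|+h^{1/2}a_j+a_j^2 .
\]
This proves \eqref{eq:gloo}. From the definition of $\zeta$,
\[
\hat J^{(i)}(\zeta-\zeta^{(i)})=x_i(g_i-\hat w_iq_i)+\sum_{j\ne i}x_j\{g_j-g_j^{(i)}-(\hat w_j-\hat w_j^{(i)})q_j\}.
\]
Hence $\|\zeta-\zeta^{(i)}\|\lesssim(\bar s^{1/2}/n)(1+\|q\|_\infty)$. By independence, $|x_i^\top\zeta^{(i)}|\lesssim\|\zeta^{(i)}\|(\log n)^{1/2}$ for all $i$. Using \eqref{eq:g} and $\log n\le\bar s$, we conclude that
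\[
\|q\|_\infty\lesssim\{hs(\log n)/n\}^{1/2}+(\bar s/n)(1+\|q\|_\infty).
\]
This completes the proof of \eqref{eq:deloc}.

\medskip\noindent
\emph{Step 4: comparison of marginal likelihoods.} Let $S$ be $A$-near, and put $S^+=S\cup S^\star$ and $\delta=\delta_S$. We show that
\begin{equation}\label{eq:compare}
\log\{R(S)/R(S^\star)\}\le g^\top\delta+C(k+h\|\delta\|^2)
\end{equation}
by bounding the determinant and the integral in \eqref{eq:R} separately.

By Lemma~\ref{lem:curv}, the matrix $J^+=X_{S^+}^\top\mathrm{diag}\{b''(\eta^S)\}X_{S^+}$ has eigenvalues in $[cn,Cn]$, and so do its Schur complements. Let $J^+_\star$ be its $S^\star$ block. Then $\det J_S\le C^kn^{t-m}\det J_\star^+$. By the concavity of $\log\det$,
\[
\log\det J_\star^+\le\log\det\hat J+\sum_i\hat\sigma_i^2\{b''(\eta_i^S)-\hat w_i\}.
\]
It follows that
\begin{equation}\label{eq:det}
\log\det J_S\le\log\det\hat J+(t-m)\log n+\sum_i\hat\sigma_i^2b'''(\hat\eta_i)\delta_i+C(k+h\|\delta\|^2).
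\end{equation}

Extend $H_S$ to $\RR^{S^+}$ by $H^+(v)=\sum_i\varphi\{\eta_i^S,(X_{S^+}v)_i\}$. Its Hessian has eigenvalues in $[cn,Cn]$ everywhere. In particular,
\[
H^+(v_S,v_M)\le H_S(v_S)+v_M^\top\nabla_MH^+(v_S,0)+Cn\|v_M\|^2 .
\]
Integrating over $v_M$ gives
\begin{equation}\label{eq:slice}
\int_{\RR^S}e^{-H_S}\le(Cn)^{m/2}\int_{\RR^{S^+}}e^{-H^+}.
\end{equation}
By the change of coordinates in Step 1, the last integral equals $\int e^{-F}$, where
\[
F(v,v')=\sum_i\varphi\{\eta_i^S,u_i+(Z_Tv')_i\},\qquad u=X_\star v,\quad (v,v')\in\RR^{S^\star}\times\RR^T,
\]
and $\nabla^2F\succeq cnI$. We apply \eqref{eq:kl} and \eqref{eq:lsi} with $G(v,v')=H(v)+n\|v'\|^2/2$, that is, with $\nu=\mu\otimes\nm(0,I/n)$.

Jensen's inequality in $v'$, followed by Taylor's formula in $\eta$, gives
\[
\E_\nu(F-G)\ge\sum_i\delta_i\,\E_\mu\varphi_\eta(\hat\eta_i,u_i)-Ch\|\delta\|^2-t/2 .
\]
Let $f=\varphi_u(\eta^S,u+Z_Tv')-\varphi_u(\hat\eta,u)$. By \eqref{eq:phi}, $\E_\nu\|f\|^2\lesssim h\|\delta\|^2+t$. The gradients are
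\[
\nabla_v(F-G)=X_\star^\top f,\qquad\nabla_{v'}(F-G)=Z_T^\top f+Z_T^\top\varphi_u(\hat\eta,u)-nv' .
\]
The matrix $\Xi=\E_\mu\{\varphi_u(\hat\eta,u)\varphi_u(\hat\eta,u)^\top\}$ is a function of $(X_\star,y)$ with trace at most $Cs$. By \eqref{eq:indep}, $\E_\mu\|Z_T^\top\varphi_u(\hat\eta,u)\|^2\lesssim ts\log p\lesssim tn$. Therefore
\[
\KL(\nu\,\|\,e^{-F}/\textstyle\int e^{-F})\lesssim n^{-1}\E_\nu\|\nabla(F-G)\|^2\lesssim h\|\delta\|^2+t,
\]
and \eqref{eq:kl} gives
\[
\log\int e^{-F}\le\log\int e^{-H}-\frac t2\log n-\sum_i\delta_i\,\E_\mu\varphi_\eta(\hat\eta_i,u_i)+C(t+h\|\delta\|^2).
\]
Substitute this bound, \eqref{eq:det} and \eqref{eq:slice} into \eqref{eq:R}. The powers of $n$ cancel, and \eqref{eq:compare} follows.

\medskip\noindent
\emph{Step 5: the linear term.} Put $N=k\log p+\|\delta\|_W^2$. Then $\|\delta\|^2\lesssim n\|\hat\theta_S-\hat\theta\|^2\lesssim N$. In view of \eqref{eq:deloc} and \eqref{eq:compare}, it remains to show that $g^\top\delta=o(N)$.

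Let $\hat W=\mathrm{diag}(\hat w)$, and decompose
\[
g^\top\delta=(g-\hat Wq)^\top\delta-q^\top r(\hat\eta,\delta)+\zeta^\top X_\star^\top\{b'(\eta^S)-b'(\hat\eta)\}.
\]
Since $X_\star^\top(g-\hat Wq)=0$, the first term equals $(g-\hat Wq)^\top Z_T(\hat\theta_S)_T$. By \eqref{eq:indep} and \eqref{eq:g}, it is at most $C(hs/n)^{1/2}N$ in absolute value. The second term is at most $C\|q\|_\infty N$ in absolute value.

For the third term, the score equations for $S$ and $S^\star$ give $X_j^\top\{b'(\eta^S)-b'(\hat\eta)\}=0$ for $j\in S\cap S^\star$. Only the coordinates in $M$ contribute, so this term is at most $Cn^{1/2}\|\zeta_M\|\,\|\delta\|$ in absolute value. The vector $g$ is unchanged when $X_\star$ is replaced by $X_\star\Omega$, so \eqref{eq:rot} applies to $\zeta$. With \eqref{eq:g} and $\|\theta^\star\|^2\gtrsim s/n$, it gives
\[
n\|\zeta_M\|^2\lesssim h\,(n\|\theta_M^\star\|^2+m\log n)\lesssim hN .
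\]
The last step uses $\|\theta_M^\star\|\le2\|\hat\theta_S-\hat\theta\|$, which follows from (i). By \eqref{eq:deloc}, all three terms are $o(N)$, uniformly in $S$. This proves (iii). \qed

\subsection{Proof of Theorem~\ref{thm:bvm}}

Write $\mu=\mu_{S^\star}$ and $\nu=\nu_{S^\star}$. With high probability,
\[
\tv(\Pi^n,\Psi^n)\le1-\pi^n(S^\star)+\tv(\mu,\nu).
\]
If $s^2=o(n)$, then Lemma~\ref{lem:laplace} gives $\KL(\nu\|\mu)\lesssim s\bar s/n\to0$. Part (a) follows from Pinsker's inequality, Theorem~\ref{thm:fixed} and bounded convergence.

For part (b), we first show that $\tv(\Pi^n,\Psi^n)\ge\tv(\mu,\nu)-o_P(1)$. A posterior component with $S\ne S^\star$ is singular to $\Psi^n$, unless $S\supset S^\star$ and $\hat\theta_S$ does not exist. With high probability there is no such $S$. Indeed, for $u$ in the column space of $X_S$, Lemma~\ref{lem:score} gives
\[
\eps^\top u\le(\|\xi_0\|_W^2+2Q_T)^{1/2}\|u\|_W\le3(s_n\log p)^{1/2}\|u\|_W .
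\]
By Lemma~\ref{lem:curv}, the likelihood at $\eta^\star+u$ is then smaller than at $\eta^\star$ when $\|u\|_W^2=200s_n\log p$, so $\hat\theta_S$ exists by concavity. On this event, the overlap of $\Pi^n$ and $\Psi^n$ is $\int\min\{\pi^n(S^\star)\mu,\nu\}\le\int\min(\mu,\nu)$, as required.

Now restrict attention to the event on which Lemma~\ref{lem:laplace} holds and $\sum_iy_i\le Cn$. Its probability tends to one. The score equation for the intercept gives $\sum_i\hat w_i=\sum_iy_i\le Cn$. It suffices to show that no sequence of data sets in this event has $\tv(\mu,\nu)\to0$ along a subsequence. Suppose that one does.

Let $u=X_\star v$ and $Y=\sum_i\hat w_iu_i/(\sum_i\hat w_i)^{1/2}$. Under $\nu$, $Y\sim\nm(0,\varrho)$. Under $\mu$, $Y$ converges in law to the same distribution, and its variance is at most $\gamma$ by \eqref{eq:lsi}. Its means are therefore bounded, and uniform integrability gives $\E_\mu Y\to0$.

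In the Poisson model, $D(\hat\eta,u)=\sum_i\hat w_i(e^{u_i}-1-u_i)$. The derivative of $H_{S^\star}$ with respect to the intercept is thus $\alpha D(\hat\eta,u)+\varrho^{-1}\sum_i\hat w_iu_i$. It has mean zero under $\mu$, so
\begin{equation}\label{eq:shift}
\E_\mu Y=-\alpha\varrho\,\Bigl(\sum_i\hat w_i\Bigr)^{-1/2}\E_\mu D(\hat\eta,u).
\end{equation}
By \eqref{eq:taylor}, $D(\hat\eta,u)\ge\frac16\sum_i\hat w_iu_i^2\,1\{|u_i|\le1\}$. Under $\nu$, $\sum_i\hat w_iu_i^2\sim\varrho\chi_s^2$, and the terms with $|u_i|>1$ have total expectation at most $\sum_i\hat w_i\E_\nu u_i^4=o(s)$. Hence $D(\hat\eta,u)\ge\varrho s/10$ with probability tending to one under $\nu$, and therefore also under $\mu$. Since $D\ge0$, \eqref{eq:shift} gives $\E_\mu Y\le-cs/\sqrt n$. This contradicts $\E_\mu Y\to0$. \qed

\end{document}
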